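\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cPn}{[P_n,P_n]}
\newcommand{\set}[1]{\left\{#1\right\}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}

\title[Commutators of pure braids by counting cells]{The homology of the commutator subgroup of the pure braid group by counting cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_n$ be the pure braid group on $n\geq 2$ strands. Bianchi proved that $\cPn$ has
cohomological dimension $n-2$, and that a free abelian group of infinite rank embeds in
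$H_l(\cPn)$ whenever $1\leq l\leq n-2$. We give a short proof of these results, and of the
exact rank formula behind them, by counting the cells of some finite classifying spaces.
No boundary map has to be computed.
\end{abstract}
\maketitle

\section{Introduction}
For $n\geq 2$, the \emph{pure braid group} $P_n$ is the fundamental group of the
\emph{ordered configuration space}
\[
 F_n=\set{(z_1,\dots,z_n)\in\C^n \,|\, z_1,\dots,z_n \text{ are pairwise distinct}}.
\]
Bianchi and Recio-Mitter \cite{BianchiRecio} conjectured that the cohomological dimension
of its commutator subgroup is
\[
 \cd(\cPn)=n-2.
\]

The conjecture was settled by Bianchi \cite{Bianchi}. He regarded $H_*(\cPn)$ as a module over
a Laurent polynomial ring in $\binom n2-1$ variables, and found that it has rank $(n-2)!$ in
degree $n-2$ and rank zero elsewhere. He deduced that each $H_l(\cPn)$ with $1\leq l\leq n-2$
has a free abelian subgroup of infinite rank. This note gives an elementary proof of all three
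statements (see Theorem \ref{thm:rank}, Corollary \ref{cor:cd} and Theorem \ref{thm:lower}).

The proof in \cite{Bianchi} describes the chain complex of a covering of the Salvetti complex,
reduces it by discrete Morse theory, and analyses a spectral sequence. The literature offers
two other routes. The rank formula amounts to computing the homology of an arrangement
complement with generic local coefficients, so it can be derived from the vanishing theorems of
Kohno \cite{Kohno} and of Esnault, Schechtman and Viehweg \cite{ESV}, or from the one that
Cohen and Suciu \cite[Section 6]{CohenSuciu} obtain from a resolution built by Fox calculus.
The value of $\cd(\cPn)$ also follows from the $\ell^2$-Betti numbers of poly-free groups
\cite[Proposition 3.1]{GaboriauNous}, combined with Gaboriau's theorem on normal subgroups with
amenable quotient \cite[Th\'eor\`eme 6.6]{Gaboriau}. None of these results is used here. About
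braids we need only the Fadell--Neuwirth fibration and the abelianisation of $P_n$; the
monodromy of the fibration plays no role.

The argument runs as follows. We place $\cPn$ inside groups $G_d\subset P_n$, one for each
$d\geq 1$, such that $G_d$ has index $d^{n-2}$ in $G_1$. By Schreier's index formula, $G_d$ is
an iterated extension of free groups of ranks $d+1,2d+1,\dots,(n-2)d+1$. It therefore has a
classifying space of dimension $n-2$ with $O(d^l)$ cells of dimension $l$ (see Lemma
\ref{lem:cells}). Replacing $G_1$ by $G_d$ multiplies the rank of $H_l(\cPn)$ by $d^{n-2}$, yet
this rank can never exceed the number of $l$-cells. So it is zero for $l\neq n-2$, and the Euler
characteristic gives its value for $l=n-2$.

The idea of comparing the degree of a finite covering with its number of cells comes from
L\"uck's proof that mapping tori have vanishing $L^2$-Betti numbers \cite[Theorem 2.1]{Lueck};
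see \cite{ABFG} for a later development. The cell count for iterated extensions of free groups
is also known \cite{CohenSuciu}. What we add is the observation that, applied to the groups
$G_d$, these two ideas suffice for Bianchi's theorem. The passage from degree $n-2$ to lower
degrees is Bianchi's retraction argument, which we include for completeness.

\section{Preliminaries}
Homology has integer coefficients, and the basepoint of $F_n$ is $(1,\dots,n)$.

For $2\leq k\leq n$ let $\phi^n_k\colon F_n\to F_k$ be the projection to the first $k$
coordinates. It has a basepoint-preserving section
\[
 \sigma^k_n(z_1,\dots,z_k)=(z_1,\dots,z_k,M+1,\dots,M+n-k),\qquad M=\max_{i\leq k}|z_i|.
\]
The same symbols will denote the induced homomorphisms between $P_n$ and $P_k$.

Fadell and Neuwirth \cite{FadellNeuwirth} showed that the spaces $F_k$ are aspherical and that
$\phi^{k+1}_k$ is a fibre bundle with fibre $\C\setminus\set{1,\dots,k}$. Hence
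\[
 L_k:=\ker\big(\phi^{k+1}_k\colon P_{k+1}\to P_k\big)=\pi_1\big(\C\setminus\set{1,\dots,k}\big)
\]
is a free group of rank $k$.

\begin{defn}
For $1\leq i<j\leq n$, the homomorphism $\psi_{ij}\colon P_n\to\Z$ sends a loop in $F_n$ to the
winding number of $z_j-z_i$ around $0$.
\end{defn}

It is classical that $(\psi_{ij})_{i<j}\colon P_n\to\Z^{\binom n2}$ is surjective with kernel
$\cPn$ (see \cite{Arnold}), and that $\psi_{12}\colon P_2\to\Z$ is an isomorphism. We also have
\begin{equation}
\label{eq:winding}
 \psi_{1j}\circ\phi^n_k=\psi_{1j}\quad\text{for } j\leq k,
 \qquad\qquad
 \psi_{1j}\circ\sigma^k_n=0\quad\text{for } j>k.
\end{equation}
The first identity is immediate. The second holds because $z_j-z_1$ has positive real part on
the image of $\sigma^k_n$.

\begin{defn}
Fix $n\geq 2$. For every integer $d\geq 1$ put
\[
 G_d=\set{g\in P_n \,|\, \psi_{12}(g)=0,\text{ and } \psi_{1j}(g)\in d\Z \text{ for } 3\leq j\leq n},
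\]
and let $R_d$ be the integral group ring of the free abelian group $G_d/\cPn$.
\end{defn}

Explicitly,
\[
 R_1=\Z\big[t_{ij}^{\pm1}\,|\,1\leq i<j\leq n,\ (i,j)\neq(1,2)\big]
\]
is the ring called $\tilde R(n)$ in \cite{Bianchi}, and $R_d$ is the subring obtained by
replacing the $n-2$ variables $t_{13},\dots,t_{1n}$ with their $d$-th powers. In particular
\begin{equation}
\label{eq:free}
 R_1 \text{ is a free $R_d$-module of rank } d^{n-2}.
\end{equation}
Conjugation by $G_1$ makes $H_*(\cPn)$ a module over $R_1$, and by restriction over each $R_d$.

The \emph{rank} $\rk_R N$ of a module $N$ over a domain $R$ is the dimension of its tensor
product with the quotient field of $R$. Rank is additive in short exact sequences, and a module
of finite rank $r$ contains a copy of $R^r$.

\section{A classifying space for \texorpdfstring{$G_d$}{Gd}}
For a finite CW complex $Y$, let $c_Y(x)$ be the polynomial whose coefficient of $x^l$ is the
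number of $l$-cells of $Y$. We start with a standard construction.

\begin{lem}
\label{lem:torus}
Let $1\to U\to V\to L\to 1$ be an exact sequence of groups, with $L$ free of finite rank $r$.
If $U$ has a finite classifying space $Y$, then $V$ has a finite classifying space $Y'$ with
\[
 c_{Y'}(x)=(1+rx)\,c_Y(x).
\]
\end{lem}
\begin{proof}
Lift a basis of $L$ to elements $v_1,\dots,v_r\in V$; this identifies $V$ with $U\rtimes L$.
Since $Y$ is aspherical, conjugation by $v_i$ on $U$ is induced by a based cellular map
$f_i\colon Y\to Y$. Let $Y'$ be the union of the mapping tori of $f_1,\dots,f_r$ along their
common copy of $Y$.

Van Kampen's theorem gives $\pi_1(Y')=U\rtimes L$. The space $Y'$ is aspherical, as is any graph
of aspherical complexes whose edge maps are injective on fundamental groups
\cite[Theorem 1B.11]{Hatcher}. Its cells are the cells $e$ of $Y$ together with $r$ copies of
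each $e\times(0,1)$.
\end{proof}

\begin{lem}
\label{lem:cells}
The group $G_d$ has a finite classifying space $Y_d$ with
\[
 c_{Y_d}(x)=\prod_{i=1}^{n-2}\big(1+(id+1)x\big).
\]
\end{lem}
\begin{proof}
The subgroups $U_k=G_d\cap\ker\phi^n_k$ form a chain
\[
 1=U_n\subset U_{n-1}\subset\dots\subset U_2=G_d.
\]
Let $2\leq k\leq n-1$. The restriction of $\phi^n_{k+1}$ to $U_k$ has kernel $U_{k+1}$, and by
\eqref{eq:winding} it takes values in
\[
 L_{k,d}=\set{h\in L_k \,|\, \psi_{1,k+1}(h)\in d\Z}.
\]
Every $h\in L_{k,d}$ is attained. Indeed, $g=\sigma^{k+1}_n(h)$ satisfies $\phi^n_{k+1}(g)=h$
and $\phi^n_k(g)=1$. By \eqref{eq:winding} we then have $\psi_{1,k+1}(g)\in d\Z$ and
$\psi_{1j}(g)=0$ for all $j\neq k+1$, so $g\in U_k$. Thus $U_k/U_{k+1}\cong L_{k,d}$.

On $L_k$ the map $\psi_{1,k+1}$ is the winding number around the puncture $1$, so it is onto
$\Z$. Hence $L_{k,d}$ has index $d$ in a free group of rank $k$, and by Schreier's formula it is
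free of rank $(k-1)d+1$. Now take a point as classifying space for $U_n$, and apply Lemma
\ref{lem:torus} for $k=n-1,\dots,2$ in turn.
\end{proof}

\section{The rank of the homology}
Let $\K$ be the quotient field of $R_1$. We can now prove \cite[Theorem 6.1]{Bianchi}.

\begin{thm}
\label{thm:rank}
For all $n\geq 2$ and $l\geq 0$,
\[
 \dim_{\K}\big(\K\otimes_{R_1}H_l(\cPn)\big)=
 \begin{cases}
  (n-2)! & \text{if } l=n-2,\\
  0 & \text{otherwise.}
 \end{cases}
\]
\end{thm}

\begin{cor}
\label{cor:cd}
We have $\cd(\cPn)=n-2$ for every $n\geq 2$.
\end{cor}
\begin{proof}
A covering of the $(n-2)$-dimensional complex $Y_1$ is a classifying space for $\cPn$, which
gives the upper bound. The lower bound holds because $H_{n-2}(\cPn)$ is non-zero by Theorem
\ref{thm:rank}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Write $m=n-2$, $H_l=H_l(\cPn)$ and $r_l=\rk_{R_1}H_l$, and let $c_l(d)$ be the number of
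$l$-cells of $Y_d$.

Consider the regular covering of $Y_d$ with fundamental group $\cPn$. Its cellular chain complex
consists of free $R_d$-modules of ranks $c_l(d)$. Its homology groups are the $H_l$, on which
deck transformations induce the conjugation action of $G_d/\cPn$. So the $R_d$-module $H_l$ is a
subquotient of $R_d^{\,c_l(d)}$, and
\[
 \rk_{R_d}H_l\leq c_l(d).
\]
The case $d=1$ shows that $r_l$ is finite. Now $H_l$ contains a copy of $R_1^{\,r_l}$, which by
\eqref{eq:free} is a free $R_d$-module of rank $d^m r_l$. With Lemma \ref{lem:cells} this gives
\[
 d^m\, r_l\;\leq\; c_l(d)\;\leq\;\binom ml\,(md+1)^l\qquad\text{for all } d\geq 1.
\]
If $l>m$ the right-hand side is zero. If $l<m$, divide by $d^m$ and let $d\to\infty$. In both
cases $r_l=0$.

It remains to take the Euler characteristic of the chain complex for $d=1$:
\[
 (-1)^m r_m=\sum_l(-1)^l r_l=\sum_l(-1)^l c_l(1)=c_{Y_1}(-1)=\prod_{i=1}^m(-i)=(-1)^m\,m!.
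 \qedhere
\]
\end{proof}

\section{Homology in lower degrees}
The remaining degrees are reached by varying the number of strands, as in
\cite[Theorem 7.1]{Bianchi}.

\begin{thm}
\label{thm:lower}
If $1\leq l\leq n-2$, then $H_l(\cPn)$ has a free abelian subgroup of infinite rank.
\end{thm}
\begin{proof}
Put $k=l+2$, so that $3\leq k\leq n$. By Theorem \ref{thm:rank} for $k$ strands,
$H_l([P_k,P_k])$ contains a copy of the ring of integral Laurent polynomials in
$\binom k2-1\geq 2$ variables. As an abelian group this ring is free of infinite rank.

Homomorphisms preserve commutator subgroups, and $\phi^n_k\circ\sigma^k_n$ is the identity.
Therefore $[P_k,P_k]$ is a retract of $\cPn$, and $H_l([P_k,P_k])$ embeds in $H_l(\cPn)$.
\end{proof}

\section{Future directions}
Counting cells detects ranks and nothing finer. It shows that $H_l(\cPn)$ is a torsion
$R_1$-module for $l<n-2$, but it does not identify the denominators needed in Theorem
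\ref{thm:rank}; explicit ones are given in a remark at the end of \cite[Section 6]{Bianchi}.

Nor does it decide the conjecture of \cite[Section 8]{Bianchi} that $H_*(\cPn)$ is free abelian.
The proof of Theorem \ref{thm:rank} does apply unchanged to homology with coefficients in
$\mathbb{F}_p$, using the rings $\mathbb{F}_p[G_d/\cPn]$, and it gives the same ranks for every
prime $p$, as the conjecture predicts. Further progress seems to require information about the
attaching maps of the cells of $Y_d$.

\end{document}
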